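\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teoa}{Theorem}
\renewcommand{\theteoa}{\Alph{teoa}}
\newtheorem{lem}{Lemma}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{nota}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the existence of invariant graphs for a family of
piecewise linear planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_{a,b}(x,y)=(|x|-y+a,\,x-|y|+b)$ with $a<0$. Cima, Gasull, Ma\~nosa and
Ma\~nosas proved that every orbit of $F_{a,b}$ enters a compact invariant
graph. They did so by constructing the graph in each of 37 cases. We give a
short, self-contained proof in which a single formula defines the graph for
all parameters and no graph has to be computed. The proof also explains why
the number of edges is finite.
\end{abstract}

\section{Introduction and main results}

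The subject of this note is the family of continuous planar maps
\[
F(x,y)=F_{a,b}(x,y)=\bigl(|x|-y+a,\;x-|y|+b\bigr),\qquad (a,b)\in\R^2 .
\]
These maps are related to the Lozi map \cite{L} and to its generalizations by
Grove and Ladas \cite{GL}. The first studies dealt with particular parameters
for which every orbit is eventually periodic, such as $(a,b)=(-1,0)$ in
\cite{TLL}.

The whole family was treated by Cima, Gasull, Ma\~nosa and Ma\~nosas
\cite{CGMM}. Their central result, \cite[Theorem B]{CGMM}, says that for $a<0$
a compact invariant graph captures every orbit in finite time. Their study of
entropy and $\omega$-limit sets, continued in \cite{CGMM2}, takes place on this
graph. Attractors made of segments had been found earlier for other
non-invertible piecewise linear maps, see \cite{K}.

The only proof of that theorem known to us is the original one, which has two
parts. First, polygons are iterated in five ranges of the parameter, in order
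to find the orbits that avoid the first and third quadrants. Then the images of
these quadrants are iterated until they close up, and the invariance of each of
the resulting 37 graphs is checked edge by edge. Here we prove the theorem
without these computations.

By a \emph{graph} we mean a finite union of compact segments and points. This
is also a graph in the topological sense of \cite{CGMM}. As in that paper, a set
$X$ is \emph{invariant} if $F(X)\subset X$. Put $D=\{(x,y):xy\ge0\}$.

\begin{teoa}\label{t:A}
Let $a<0$ and $b\in\R$. There is a compact invariant graph $\Gamma$ such that
every $z\in\R^2$ satisfies $F^n(z)\in\Gamma$ for some $n\ge0$. More precisely,
one can take $\Gamma=\Gamma_0\cup E$, where
\[
\Gamma_0=\overline{\bigcup_{n\ge5}F^n(D)}
\]
and $E$ is the set of periodic points whose orbit avoids $D$. The set $\Gamma_0$
is a connected graph whose segments have slopes $0$, $\pm1$ or $\infty$, and $E$
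has at most four points.
\end{teoa}

The first assertion is \cite[Theorem B]{CGMM}. Our proof rests on three
observations.
\begin{enumerate}
\item[(i)] $F$ is a translate of a Lipschitz map whose fifth iterate is zero.
Hence $F^5(\R^2)$ is bounded.
\item[(ii)] $F$ maps $D$ into two lines. While an orbit stays outside $D$, its
itinerary consists of three periodic stretches and at most seven more letters.
\item[(iii)] A periodic stretch acts as the powers of one expanding similarity.
These powers either push a line to infinity or permute it among at most four
lines.
\end{enumerate}
It follows that $\Gamma_0$ is a compact connected subset of finitely many lines,
and such a set is a graph.

We use no result of \cite{CGMM}, but several ingredients come from there: the
idea of iterating the images of $D$, the identity $F_{0,0}^5=0$ (Proposition 16),
the itineraries $422$ and $4224$ with their expanding return maps and the set
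$E$ (Proposition 17), and the four slopes (Lemmas 21 and 22). What we add is the
use of $F_{0,0}$ to get compactness for all parameters, a description of the
finite itineraries valid for every $b$, and the argument (iii), which replaces
the construction of the graphs.

Our graph may contain transient segments that are absent from the graphs of
\cite{CGMM}. In Section~\ref{s:onto} we remove them and obtain
$F(\Gamma)=\Gamma$. We do not rederive the list of the 37 shapes, the bound of
23 segments, or the other theorems of \cite{CGMM}.

For $\mu>0$, the homothety $z\mapsto\mu z$ conjugates $F_{a,b}$ to
$F_{\mu a,\mu b}$ and preserves $D$ and all slopes. So \emph{from now on $a=-1$}.

\section{Preliminary results}

\subsection{Two lemmas on lines}

We identify $(x,y)$ with $z=x+iy$. A set of lines is \emph{locally finite} if
each bounded subset of the plane meets only finitely many of them. This
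property is preserved by finite unions and by similarities.

\begin{lem}\label{l:lines}
Let $S(z)=p+\lambda(z-p)$ with $|\lambda|>1$ and $\lambda^4\in\R$. If
$\mathcal L$ is a locally finite set of lines, then so is
$\{S^k(\ell):\ell\in\mathcal L,\ k\ge0\}$.
\end{lem}

\begin{proof}
Fix a closed disc $B$ centered at $p$. We have
\[
\operatorname{dist}(p,S^k(\ell))=|\lambda|^k\operatorname{dist}(p,\ell).
\]
Thus $S^k(\ell)$ can meet $B$ only if $\ell$ does, and this leaves finitely many
$\ell\in\mathcal L$. If $p\notin\ell$, then $S^k(\ell)$ misses $B$ for all large
$k$. If $p\in\ell$, then $S^4(\ell)=\ell$, so there are at most four distinct
lines $S^k(\ell)$.
\end{proof}

The next lemma is a standard fact about subcontinua of graphs.

\begin{lem}\label{l:graph}
A compact connected set $K$ contained in a finite union of lines is a graph,
whose segments lie on these lines.
\end{lem}

\begin{proof}
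Removing the crossing points from the lines leaves finitely many open intervals.
Let $I$ be one of them, and suppose that $K\cap I$ has at least three
components. Then there are $p,q\in I\setminus K$ such that $K$ has points both
inside and outside the segment $[p,q]$. The set $K\cap[p,q]=K\cap(p,q)$ is closed
and open in $K$, which contradicts connectedness. So each $K\cap I$ has at most
two components. Their closures are compact segments or points. Together with
the crossing points that lie in $K$, they make up $K$.
\end{proof}

\subsection{Additional notation}

We write $z_n=(x_n,y_n)=F^n(z)$ and $c=-1+ib$. On the closed first quadrant
$F(x,y)=(x-y-1,\,x-y+b)$, and on the closed third quadrant
$F(x,y)=(-x-y-1,\,x+y+b)$. Therefore
\begin{equation}\label{e:D}
F(D)\subset L_1\cup L_3,\qquad L_1=\{y=x+b+1\},\quad L_3=\{x+y=b-1\}.
\end{equation}
The complement of $D$ is the union of the open quadrants $U_2=\{x<0<y\}$ and
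$U_4=\{y<0<x\}$. There $F$ coincides, respectively, with
\begin{align*}
F_2(z)&=(-1+i)z+c=(-x-y-1,\;x-y+b),\\
F_4(z)&=(1+i)z+c=(x-y-1,\;x+y+b).
\end{align*}
We regard $F_2$ and $F_4$ as maps of the whole plane.

Let $w=w_0w_1\cdots$ be a finite or infinite word in the letters $2$ and $4$. A
point $z$ \emph{follows} $w$ if $z_j\in U_{w_j}$ for every index $j$ of $w$, and
$w$ is \emph{admissible} if some point follows it. Powers of words denote
repetition. If $w$ has finite length $|w|=n$, we put
$F_w=F_{w_{n-1}}\circ\dots\circ F_{w_0}$, so that $z_n=F_w(z)$ whenever $z$
follows $w$. Since $|{\pm1}+i|=\sqrt2$ and $(\pm1+i)^4=-4$, the map $F_w$ has the
form required in Lemma~\ref{l:lines} for every nonempty finite $w$.

\section{The case $a<0$. Proof of Theorem \ref{t:A}}

\subsection{The fifth iterate is bounded}

\begin{propo}\label{p:bounded}
For all $z\in\R^2$ we have $|F^5(z)|\le31\,|c|$.
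\end{propo}

\begin{proof}
Let $H=F_{0,0}$, so that $F=H+c$. Writing $(X,Y)=H(x,y)$, we have
\[
X-Y=(|x|-x)+(|y|-y)\ge0,\qquad X+Y=(|x|+x)-(|y|+y).
\]
Hence $Y\le X$ always, and $X+Y\ge0$ when $y\le x$. Moreover, $Y\ge0$ when
$|y|\le x$, and $X=Y=x-y$ when $x,y\ge0$. So $H$ maps each of the sets
\[
\R^2,\quad\{y\le x\},\quad\{|y|\le x\},\quad\{0\le y\le x\},\quad
\{0\le y=x\},\quad\{0\}
\]
into the next one, and $H^5=0$. Each coordinate of $H$ is $\sqrt2$-Lipschitz, so
$H$ is $2$-Lipschitz. The numbers $e_n=|F^n(z)-H^n(z)|$ thus satisfy $e_0=0$ and
$e_{n+1}\le2e_n+|c|$. This gives $|F^5(z)|=e_5\le31|c|$.
\end{proof}

\subsection{Itineraries outside $D$}

Let $u$ be the word $422$ if $b\ge1/2$, and the word $4224$ if $b<1/2$.

\begin{propo}\label{p:words}
Every finite admissible word has the form $2^j4^ku^mv$, with $j,k,m\ge0$ and
$|v|\le7$. Every infinite admissible word ends with $2^\infty$, $4^\infty$ or
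$u^\infty$.
\end{propo}

\begin{proof}
\emph{Step 1: if $z=(x,y)$ follows $42$ and $z_2,z_3\notin D$, then $z$ follows
$4224$.} We have
\[
z_1=(x-y-1,\;x+y+b),\qquad z_2=(-2x-b,\;-2y-1).
\]
Since $x_2=-y_1-(x-y)<0$, the point $z_2$ is in $U_2$. Hence
\[
z_3=(2x+2y+b,\;-2x+2y+1).
\]
Since $y_3=-2x-y_2<0$, the point $z_3$ is in $U_4$, as claimed. It follows that
\[
z_4=(4x+b-2,\;4y+2b+1).
\]
The conditions $x>0$, $x_1<0$, $y_2>0$ and $x_3>0$ show that every point
following $4224$ satisfies
\begin{equation}\label{e:T}
x>0,\qquad x-y<1,\qquad y<-\tfrac12,\qquad 2x+2y+b>0.
\end{equation}
The two middle inequalities give $x+y<0$, so the last one forces $b>0$.

\emph{Step 2: if $z$ follows $42$ and $z_2,\dots,z_7\notin D$, then $z$ follows
$u$ and $z_{|u|}$ follows $42$.} By Step 1, $z$ follows $4224$. There are two
possibilities for $z_4$.

If $z_4\in U_2$, then $z_3$ follows $42$, and hence $4224$. Applying \eqref{e:T}
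to $z_3$ and to $z$, we get
\[
0<2x_3+2y_3+b=8y+3b+2<3b-2 .
\]
So $b>2/3$ and $u=422$, as required.

If $z_4\in U_4$, then $x_5=x_4-y_4-1=4(x-y-1)-b<0$. Thus $z_4$ follows $42$, and
hence $4224$. Applying \eqref{e:T} to $z_4$ and to $z$, we get
\[
\tfrac12<x_4-y_4=4(x-y)-b-3<1-b .
\]
So $b<1/2$ and $u=4224$, as required.

\emph{Step 3.} A finite word that does not contain $42$ has the form $2^j4^k$,
and an infinite one ends with $2^\infty$ or $4^\infty$. Any other admissible word
consists of a prefix $2^j4^k$ followed by an admissible word starting with $42$.
By Step 2, as long as at least eight letters remain, we can remove an initial
block $u$ from the latter and again obtain an admissible word starting with
$42$. This proves both statements.
\end{proof}

\subsection{Proof of Theorem \ref{t:A}}

The set $\Omega=\bigcup_{n\ge5}F^n(D)$ is invariant, and it is bounded by
Proposition~\ref{p:bounded}. So its closure $\Gamma_0$ is compact and invariant.

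\emph{$\Gamma_0$ is connected.} The set $D$ is connected, and it meets $F(D)$
because $F(1,0)=(0,b+1)$. Hence each connected set $F^n(D)$ meets
$F^{n+1}(D)$. Therefore $\Omega$ and $\Gamma_0$ are connected.

\emph{$\Gamma_0$ is a graph.} Consider the set of lines
\[
\mathcal L=\bigl\{F_v\circ F_u^m\circ F_4^k\circ F_2^j(L):\
L\in\{L_1,L_3\},\ j,k,m\ge0,\ |v|\le7\bigr\}.
\]
There are finitely many words $v$, so three applications of Lemma~\ref{l:lines}
show that $\mathcal L$ is locally finite. Its lines have slopes $0$, $\pm1$ or
$\infty$, because $F_2$ and $F_4$ rotate directions by multiples of $\pi/4$.

Let $z\in D$ and $n\ge5$, and let $r$ be the largest index smaller than $n$ with
$z_r\in D$. By \eqref{e:D}, $z_{r+1}\in L_1\cup L_3$. This point follows a word
$w$ of length $n-r-1$, possibly empty, and $z_n=F_w(z_{r+1})$. By
Proposition~\ref{p:words}, $z_n$ lies on a line of $\mathcal L$. So $\mathcal L$
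covers the bounded set $\Omega$. Finitely many of its lines then cover $\Omega$,
and hence also $\Gamma_0$. By Lemma~\ref{l:graph}, $\Gamma_0$ is a graph with the
stated slopes.

\emph{Every orbit enters $\Gamma_0\cup E$.} An orbit that meets $D$ is in
$\Gamma_0$ five steps later. If an orbit avoids $D$, then by
Proposition~\ref{p:words} one of its points $z$ follows $w^\infty$ for some
$w\in\{2,4,u\}$. The sequence $F_w^m(z)=z_{m|w|}$ is bounded by
Proposition~\ref{p:bounded}, while $F_w$ is an expanding similarity. So $z$ is the
unique fixed point of $F_w$, and $z\in E$.

\emph{$E$ is finite.} The previous paragraph shows that $E$ consists of at most
three periodic orbits, one for each $w\in\{2,4,u\}$. Thus $\Gamma_0\cup E$ is a
compact invariant graph, and the first assertion of the theorem is proved.

To count the points of $E$, we solve $F_w(z)=z$ and check whether $z$ follows
$w$.
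\begin{itemize}
\item For $w=2$ we get $\frac15(-b-2,\,2b-1)$, which is in $U_2$ if and only if
$b>1/2$.
\item For $w=4$ we get $(-b,-1)$, which is in $U_4$ if and only if $b<0$.
\item For $w=422$ we get the cycle
\[
\tfrac15(2-b,\,-2b-1),\qquad \tfrac15(b-2,\,2b+1),\qquad \tfrac15(-3b-4,\,4b-3),
\]
which follows $w$ if and only if $3/4<b<2$.
\item For $w=4224$ we get $\frac13(2-b,\,-2b-1)$. It does not follow $w$, since
$x-y=1+b/3$ is incompatible with \eqref{e:T} and $b>0$.
\end{itemize}
Hence $E$ has at most four points. \qed

\section{Removing the transient segments}\label{s:onto}

This section is not needed for Theorem~\ref{t:A}. It shows that the theorem also
holds if invariance is taken to mean $F(\Gamma)=\Gamma$. Put
$K_n=F^n(\Gamma_0)$ and $\Gamma_*=\bigcap_{n\ge0}K_n$.

\begin{propo}\label{p:onto}
The set $\Gamma_*$ is a connected graph, and $K_n=\Gamma_*$ for all large $n$.
Consequently, the graph $\Gamma=\Gamma_*\cup E$ satisfies $F(\Gamma)=\Gamma$, and
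every orbit enters it.
\end{propo}

\begin{proof}
The sets $K_n$ are compact, connected and decreasing. So $\Gamma_*$ is nonempty,
compact and connected, and $F(\Gamma_*)=\Gamma_*$. By Lemma~\ref{l:graph} it is a
graph.

A small neighborhood of $\Gamma_*$ in $\Gamma_0$ consists of $\Gamma_*$ and
finitely many segments, each attached to $\Gamma_*$ by one endpoint and otherwise
disjoint from $\Gamma_*$ and from the others. Let $P$ be the finite set of points
of attachment. For large $n$ the connected set $K_n$ lies in this neighborhood.
It is therefore the union of $\Gamma_*$ and some nondegenerate initial pieces
$[p,q]$ of these segments, with $p\in P$. We call these pieces \emph{spikes}.
Their lengths tend to zero as $n\to\infty$, so for large $n$ each spike lies in a
closed quadrant.

Suppose that $K_n$ has spikes for all large $n$, and let $[p',q']$ be a spike of
$K_{n+1}$. Since $F(\Gamma_*)=\Gamma_*$, the tip $q'$ is the image of a point of
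some spike $[p,q]$ of $K_n$. For large $n$ both $F(p)$ and $p'$ are arbitrarily
close to $q'$, so $F(p)=p'$ because $P$ is finite. Then $F([p,q])$ is a segment of
$K_{n+1}$ that starts at $p'$ and contains the tip $q'$. Hence it equals
$[p',q']$.

The formulas for $F$ show that a segment of slope $0$, $\pm1$ or $\infty$ lying in
a closed quadrant is either collapsed to a point or stretched by a factor
$\sqrt2$ or $2$. So the shortest spike of $K_{n+1}$ is longer than the shortest
spike of $K_n$. This is impossible, since the lengths tend to zero. Thus
$K_n=\Gamma_*$ for large $n$. The last assertion follows from Theorem~\ref{t:A}
and $F(E)=E$.
\end{proof}

\begin{nota}\rm
A closed invariant set that contains $F^n(D)$ for some $n$ also contains $K_n$,
and hence $\Gamma_*$. So $\Gamma_*$ is the smallest set of this kind, and it does
not depend on the number $5$ in the definition of $\Gamma_0$.
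\end{nota}

\section{Future research directions}

In \cite[Section 6]{CGMM} the authors ask for the mechanism that keeps the number
of edges finite. Proposition~\ref{p:words} and Lemma~\ref{l:lines} give an answer
for this family. An excursion outside $D$ can be very long, but it consists of
boundedly many periodic stretches. Each stretch either expels a line from every
bounded region or rotates it about one of its points through a rational angle.
The argument can be tried on other continuous piecewise affine maps whose pieces
are either of rank one or expanding similarities with rational angles. The two
facts to be checked are the analogues of Propositions~\ref{p:bounded} and
\ref{p:words}.

Lemma~\ref{l:lines} gives no bound on the number of lines that is uniform in $b$.
It would be interesting to obtain such a bound, and the entropy results of
\cite{CGMM}, without using the list of graphs.

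\end{document}
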